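\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ipre}{\iota_{\mathrm{pre}}}
\newcommand{\iinc}{\iota_{\mathrm{inc}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The $m=2$ amplituhedron by exchanging one column}
\author{Claude}
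\date{Autonomous unpublished manuscript}
\keywords{Amplituhedron, total positivity, Grassmannians}

\begin{abstract}
Bao and He proved in 2019 that a BCFW-type recursion produces triangulations of the amplituhedron $\CA_{n,k,2}$. In this paper, we give a short proof of their theorem by linear algebra. The main point is surjectivity, which we obtain by replacing a single column of a totally positive matrix without changing its image.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{}
The totally nonnegative Grassmannian $\Gr_{k,n}^{\ge0}$ and its cells come from the work of Lusztig \cite{Lu94} and Postnikov \cite{Pos}. A $(k+m)\times n$ matrix $Z$ with positive maximal minors maps $\Gr_{k,n}^{\ge0}$ into $\Gr_{k,k+m}$. The image $\CA_{n,k,m}(Z)$ is the amplituhedron of Arkani-Hamed and Trnka \cite{AHT}. A \emph{triangulation} is a collection of $km$-dimensional cells which, for every $Z$, map injectively onto disjoint sets whose union is open and dense in $\CA_{n,k,m}(Z)$.

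\subsection{}
For $k=1$ one is dealing with cyclic polytopes, for which see Rambau \cite{Ra97}. The case $m=1$ is due to Karp and Williams \cite{KW}. For $m=4$, Even-Zohar, Lakrec and Tessler \cite{ELT} proved that the BCFW cells form a triangulation; see also Galashin \cite{Gal}.

For $m=2$, an explicit collection of cells was studied by Arkani-Hamed, Thomas and Trnka \cite{AHTT} and by Karp, Williams and Zhang \cite{KWZ}. Bao and He \cite{BH} then established a general recursion. {\L}ukowski, Parisi and Williams \cite{LPW} matched it with a recursion for the hypersimplex. Parisi, Sherman-Bennett and Williams \cite{PSW} classified the tiles, proved the sign-flip description of $\CA_{n,k,2}(Z)$, and showed that T-duality identifies its triangulations with those of the hypersimplex. Blot and Li \cite{BL} proved the description by winding numbers.

\subsection{}
In this paper, we give a new proof of the theorem of Bao and He.

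\begin{mainA}[Theorem~\ref{thm:main}]
For any triangulations $\CC_{n-1,k,2}$ of $\CA_{n-1,k,2}$ and $\CC_{n-1,k-1,2}$ of $\CA_{n-1,k-1,2}$, the families
\[
\ipre(\CC_{n-1,k,2})\quad\text{and}\quad
\sigma_{k,n}^{-2}\cdot U^-(s_2s_1)\cdot\iinc(\CC_{n-1,k-1,2})
\]
have no cell in common, and together they triangulate $\CA_{n,k,2}$.
\end{mainA}

Here is the idea. Write a totally positive $k$-plane as the column span of $\left(\begin{smallmatrix}B&w\\0&1\end{smallmatrix}\right)$, and let $Y$ be its image. Since $\BR^{k+2}/Y$ is a plane, the columns $Z_1,Z_{n-1},Z_n$ of $Z$ satisfy a linear relation modulo $Y$. Record its coefficients as a column $\binom{c}{t}\in\BR^{n-1}\oplus\BR$. With the right choice of overall sign, the matrix
\[
\begin{pmatrix}B&c-tw\\0&0\end{pmatrix}\ \text{ if } t\le0,
\qquad\qquad
\begin{pmatrix}B&c\\0&t\end{pmatrix}\ \text{ if } t>0
\]
is visibly totally nonnegative and still has image $Y$. These two shapes are the two terms of the recursion. The same relation gives the rest of the theorem: the sign of $t$ separates the two families, and $c/t$ recovers the two new parameters in the second one.

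\subsection{}
The proof in \cite{BH} uses the Marsh--Rietsch parametrization \cite{MR}, its comparison with positroid cells, Lusztig's commutation relations, and a reduction to cyclic polytopes. The route through \cite{LPW,PSW} uses plabic graphs, the classification of tiles, sign variation and T-duality. We use none of these, and Theorem~A is proved without induction. Besides linear algebra, we need only invariance of domain and the three basic facts (F1)--(F3) stated below.

Several ingredients are borrowed. Separating the families by the determinant $[1,n-1]$, absorbing two parameters into new initial data, and using invariance of domain are all in \cite{BH}. Projecting through $Y$, or through a vector which preserves positivity, is the method of \cite{AHTT}. Reading off a vector of a preimage from $m+1$ determinants appears in \cite{PSW} and \cite[Lemma~4.34]{ELT}. The step that we have not found in the literature is the column exchange above (Lemma~\ref{lem:exchange}).

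\subsection{}
In our coordinates, the explicit triangulation of \cite{BH} follows at once.

\begin{mainB}[Theorem~\ref{thm:explicit}]
For $1<a_1<\dots<a_k\le n-1$, the $k$-planes spanned by vectors
$(-1)^{j-1}\beta_je_1+\alpha_je_{a_j}+e_{a_j+1}$ $(1\le j\le k)$
with $\alpha_j,\beta_j>0$ form a cell. These $\binom{n-2}{k}$ cells triangulate $\CA_{n,k,2}$.
\end{mainB}

\subsection{}
Notation is fixed in \S\ref{sec:tnn}, and the theorem is stated in \S\ref{sec:main}. After some computations with minors in \S\ref{sec:prep}, we prove it in \S\ref{sec:proof}. Theorem~B is deduced in \S\ref{sec:explicit}.

\section{Totally nonnegative Grassmannians}\label{sec:tnn}

\subsection{Cells}
Let $[n]=\{1,\dots,n\}$ and let $e_1,\dots,e_n$ be the standard basis of $\BR^n=\BR^{n-1}\oplus\BR e_n$. An $n\times k$ matrix $M$ of rank $k$ represents its column span $\langle M\rangle\in\Gr_{k,n}$. We write $\Delta_I$ for the maximal minor of a matrix with index set $I$, taken in increasing order, with $\Delta_\emptyset=1$. Let $\Mat^{\ge0}_{a,b}$ (resp.\ $\Mat^{>0}_{a,b}$) consist of the real $a\times b$ matrices of full rank with nonnegative (resp.\ positive) maximal minors. The points represented by $\Mat^{\ge0}_{n,k}$ and $\Mat^{>0}_{n,k}$ form $\Gr^{\ge0}_{k,n}$ and $\Gr^{>0}_{k,n}$.

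Call $I$ a \emph{base} of $\langle M\rangle$ if $\Delta_I(M)\neq0$. A (positroid) \emph{cell} is a class of points of $\Gr^{\ge0}_{k,n}$ under the relation of having the same bases. We use two standard facts.
\begin{itemize}
\item[(F1)] Each cell is homeomorphic to some $\BR^d$ \cite[Theorem~3.5]{Pos}.
\item[(F2)] $\Gr^{>0}_{k,n}$ is dense in $\Gr^{\ge0}_{k,n}$ \cite{Pos}.
\end{itemize}
(For (F2), one can multiply by the matrix $(q^{(i-j)^2})_{i,j}$, all of whose minors are positive for $0<q<1$, and let $q\to0$.)

\subsection{Embeddings and cyclic symmetry}
Following \cite{BH}, define maps from $\Gr^{\ge0}_{k,n-1}$ and $\Gr^{\ge0}_{k-1,n-1}$, respectively, to $\Gr^{\ge0}_{k,n}$ by
\[
\ipre:A\mapsto\begin{pmatrix}A\\0\end{pmatrix},\qquad
\iinc:A\mapsto\begin{pmatrix}1&0\\0&A\end{pmatrix}.
\]
Each takes a cell homeomorphically onto a cell. Let $y_i(a)\in\GL_n$ be the matrix which adds $a$ times row $i$ to row $i+1$, and put
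\[
U^-(s_2s_1)=\{y_2(b)y_1(a)\mid a,b>0\}.
\]
Let $\sigma_{k,n}\in\GL_n$ send $e_i$ to $e_{i+1}$ for $i<n$, and $e_n$ to $(-1)^{k-1}e_1$. Thus $\sigma_{k,n}^{-1}$ moves the top row of a matrix to the bottom and multiplies it by $(-1)^{k-1}$. This permutes the maximal minors of an $n\times k$ matrix without changing signs, so it permutes the cells of $\Gr^{\ge0}_{k,n}$.

\section{Main result}\label{sec:main}

\subsection{The amplituhedron}
Let $n\ge k+2$ and $Z\in\Mat^{>0}_{k+2,n}$. The definition of the amplituhedron rests on the following fact \cite{AHT}, \cite[Theorem~4.2]{Ka}.
\begin{itemize}
\item[(F3)] $ZM$ has rank $k$ for every $M\in\Mat^{\ge0}_{n,k}$.
\end{itemize}
So $V\mapsto Z\cdot V$ is a continuous map $\Gr^{\ge0}_{k,n}\to\Gr_{k,k+2}$. Its image is $\CA_{n,k,2}(Z)$.

\begin{definition}
A collection of $2k$-dimensional cells of $\Gr^{\ge0}_{k,n}$ \emph{triangulates} $\CA_{n,k,2}$ if the following hold for every $Z\in\Mat^{>0}_{k+2,n}$.
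\begin{itemize}
\item Injectivity: $V\mapsto Z\cdot V$ is injective on each of the cells.
\item Disjointness: different cells have disjoint images.
\item Surjectivity: the union of the images is open and dense in $\CA_{n,k,2}(Z)$.
\end{itemize}
\end{definition}

For $k=0$ both Grassmannians are points, and the unique cell is a triangulation. To include the case $n=k+2$ below, we declare the empty collection to be the triangulation of $\CA_{k+1,k,2}$.

\subsection{The main theorem}

\begin{theorem}[Bao--He]\label{thm:main}
Let $k\ge1$ and $n\ge k+2$. Suppose that $\CC_{n-1,k,2}$ triangulates $\CA_{n-1,k,2}$ and that $\CC_{n-1,k-1,2}$ triangulates $\CA_{n-1,k-1,2}$. Then
\[
\ipre(\CC_{n-1,k,2})\ \cup\ \sigma_{k,n}^{-2}\cdot U^-(s_2s_1)\cdot\iinc(\CC_{n-1,k-1,2})
\]
is a disjoint union of two collections of cells, and it triangulates $\CA_{n,k,2}$.
\end{theorem}

\section{Preparation}\label{sec:prep}
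Fix $k\ge1$, $n\ge k+2$ and $Z\in\Mat^{>0}_{k+2,n}$. Write $Z_i$ for the $i$th column of $Z$ and $Z_I$ for the submatrix with columns in $I$. Put
\[
\e=(-1)^{k-1},\qquad K=\{2,\dots,n-2\}.
\]

\subsection{The second family}
For an $(n-1)\times(k-1)$ matrix $B$, a vector $w\in\BR^{n-1}$, $t\in\BR$ and $p=(\alpha,\beta)\in\BR^2_{>0}$, set
\[
M(B,w,t)=\begin{pmatrix}B&w\\0&t\end{pmatrix},\qquad
c_p=\alpha e_{n-1}+\e\beta e_1 .
\]
Expanding along the last row or the last column gives, for $I,J\subset[n-1]$,
\begin{equation}\label{eq:minors}
\begin{aligned}
\Delta_{J\cup\{n\}}\big(M(B,w,t)\big)&=t\,\Delta_J(B),\\
\Delta_I\big(M(B,c_p,t)\big)&=\alpha\,\Delta_{I\setminus\{n-1\}}(B)+\beta\,\Delta_{I\setminus\{1\}}(B),
\end{aligned}
\end{equation}
where $\Delta_{I\setminus\{i\}}(B)$ means $0$ if $i\notin I$. Hence we have a map
\[
\Phi_p:\Gr^{\ge0}_{k-1,n-1}\to\Gr^{\ge0}_{k,n},\qquad
\langle B\rangle\mapsto\langle M(B,c_p,1)\rangle=\langle B\rangle\oplus\BR(c_p+e_n).
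\]
For a cell $D$ of $\Gr^{\ge0}_{k-1,n-1}$, let $\Phi(D)=\bigcup_{p\in\BR^2_{>0}}\Phi_p(D)$.

\begin{lemma}\label{lem:Phi}
Let $D$ be a cell of $\Gr^{\ge0}_{k-1,n-1}$.
\begin{enumerate}
\item We have $\sigma_{k,n}^{-2}\cdot U^-(s_2s_1)\cdot\iinc(D)=\Phi(\sigma_{k-1,n-1}^{-1}\cdot D)$.
\item If $D$ has a base $J\subset K$, then $\Phi(D)$ is a cell of dimension $\dim D+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\langle A\rangle\in D$, where $A$ has rows $A_1,\dots,A_{n-1}$. In $y_2(b)y_1(a)\iinc(A)$, clear the rest of the second row using the first column, and then apply $\sigma_{k,n}^{-2}$:
\[
\begin{pmatrix}1&0\\a&A_1\\ab&A_2+bA_1\\0&A_3\\\vdots&\vdots\end{pmatrix}
\sim
\begin{pmatrix}1&-A_1/a\\a&0\\ab&A_2\\0&A_3\\\vdots&\vdots\end{pmatrix}
\longmapsto
\begin{pmatrix}ab&A_2\\0&A_3\\\vdots&\vdots\\\e&-\e A_1/a\\\e a&0\end{pmatrix}.
\]
The first column is $\e a(c_p+e_n)$ with $p=(1/a,b)$. So the result is $\Phi_p(\sigma_{k-1,n-1}^{-1}\langle A'\rangle)$, where $A'$ is $A$ with its first row divided by $a$. This rescaling maps $D$ onto itself, and $p$ ranges over $\BR^2_{>0}$.

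(2) By \eqref{eq:minors}, all points of $\Phi(D)$ have the same bases, so they lie in one cell $E$. Moreover $J\cup\{i\}$ is a base of $E$ exactly for $i=1,n-1,n$. Each $V\in E$ has a unique representative $M$ whose rows $J\cup\{n\}$ form the identity matrix. It lies in $\Mat^{\ge0}_{n,k}$ and has the form $M(B,w,1)$ with $w_j=0$ for $j\in J$. The first line of \eqref{eq:minors} gives $\langle B\rangle\in D$. We also have
\[
w_{n-1}=\Delta_{J\cup\{n-1\}}(M)>0,\qquad \e w_1=\Delta_{J\cup\{1\}}(M)>0,
\]
and $w_i=\pm\Delta_{J\cup\{i\}}(M)=0$ for $i\in K\setminus J$. Thus $w=c_p$ for some $p\in\BR^2_{>0}$. The map $V\mapsto(p,\langle B\rangle)$ is a continuous inverse to $(p,W)\mapsto\Phi_p(W)$, so $E=\Phi(D)\cong\BR^2_{>0}\times D$.
\end{proof}

\subsection{Three determinants}
For $M\in\Mat^{\ge0}_{n,k}$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
[i,j]_M:=\det(ZM,Z_i,Z_j)=\sum_{I\not\ni i,j}\Delta_I(M)\det(Z_I,Z_i,Z_j).
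\end{equation}
Sorting the columns on the right, we obtain, with $|I|=k$ and $|J|=k-1$,
\begin{align}
\e[n,1]_M&=\sum_{I\not\ni 1,n}\Delta_I(M)\,\Delta_{I\cup\{1,n\}}(Z),\label{eq:alpha}\\
{}[n-1,n]_M&=\sum_{I\not\ni n-1,n}\Delta_I(M)\,\Delta_{I\cup\{n-1,n\}}(Z),\label{eq:beta}\\
\e[1,n-1]_M&=\sum_{J\subset K}\Delta_{J\cup\{n\}}(M)\,\Delta_{J\cup\{1,n-1,n\}}(Z)
-\sum_{I\subset K}\Delta_I(M)\,\Delta_{I\cup\{1,n-1\}}(Z).\label{eq:t}
\end{align}

\begin{lemma}\label{lem:open}
Let $X\in\Mat^{>0}_{l+2,N}$, with $l\ge0$ and $N\ge l+2$, be injective on a $2l$-dimensional cell $C$ of $\Gr^{\ge0}_{l,N}$. Then $X\cdot C$ is open in $\Gr_{l,l+2}$, and some base of $C$ contains neither $1$ nor $N$.
\end{lemma}

\begin{proof}
By Brouwer's invariance of domain, a continuous injection between manifolds of the same dimension is open. So $X\cdot C$ is open by (F1). The $l$-planes complementary to $\langle X_1,X_N\rangle$ are dense, so $\det(XM,X_1,X_N)\ne0$ for some $\langle M\rangle\in C$. Expand this determinant as in \eqref{eq:CB}; a nonzero term gives the base.
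\end{proof}

\subsection{Reductions}
Let $Z'=Z_{[n-1]}$. If $n>k+2$, then
\begin{equation}\label{eq:red1}
Z'\in\Mat^{>0}_{k+2,n-1},\qquad Z\cdot\ipre(V)=Z'\cdot V\quad(V\in\Gr^{\ge0}_{k,n-1}).
\end{equation}

For $p=(\alpha,\beta)\in\BR^2_{>0}$, let $u_p=Z(c_p+e_n)=Z_n+\alpha Z_{n-1}+\e\beta Z_1\neq0$. Choose a linear map $\pi_p:\BR^{k+2}\to\BR^{k+1}$ with kernel $\BR u_p$, normalized so that
$\det(\pi_px_1,\dots,\pi_px_{k+1})=\det(x_1,\dots,x_{k+1},u_p)$. Put $Z^p=\pi_pZ'$. For a $(k+1)$-subset $L\subset[n-1]$ we have
\[
\Delta_L(Z^p)=\det(Z_L,Z_n)+\alpha\det(Z_L,Z_{n-1})+\beta\det(Z_1,Z_L).
\]
The first term is positive and the others are nonnegative. Since $Z\cdot\Phi_p(W)=Z'\cdot W+\BR u_p$, we conclude that
\begin{equation}\label{eq:red2}
Z^p\in\Mat^{>0}_{k+1,n-1},\qquad Z\cdot\Phi_p(W)=\pi_p^{-1}(Z^p\cdot W)\quad(W\in\Gr^{\ge0}_{k-1,n-1}).
\end{equation}
Here $\pi_p^{-1}:\Gr_{k-1,k+1}\to\Gr_{k,k+2}$ is a continuous injection.

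\section{Proof of the main theorem}\label{sec:proof}
Since $k+1$ and $k-1$ have the same parity, right multiplication by $\sigma_{k-1,n-1}^{-1}$ preserves $\Mat^{>0}_{k+1,n-1}$. Hence $\sigma_{k-1,n-1}^{-1}\cdot\CC_{n-1,k-1,2}$ is again a triangulation. By Lemma~\ref{lem:Phi}(1), Theorem~\ref{thm:main} amounts to the following statement.

\begin{proposition}\label{prop:main}
If $\CC$ triangulates $\CA_{n-1,k,2}$ and $\DD$ triangulates $\CA_{n-1,k-1,2}$, then the sets $\ipre(C)$ for $C\in\CC$ and $\Phi(D)$ for $D\in\DD$ are distinct cells which triangulate $\CA_{n,k,2}$.
\end{proposition}

The rest of the section proves this. By Lemma~\ref{lem:open} with $N=n-1$, every $C\in\CC$ and every $D\in\DD$ has a base contained in $K$. So $\Phi(D)$ is a cell of dimension $2k$ by Lemma~\ref{lem:Phi}(2), as is $\ipre(C)$. The first sum in \eqref{eq:t} vanishes on $\ipre(C)$, and the second vanishes on $\Phi(D)$ by \eqref{eq:minors}. Using the bases in $K$, we get from \eqref{eq:beta} and \eqref{eq:t}, for $M\in\Mat^{\ge0}_{n,k}$,
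\begin{equation}\label{eq:signs}
\begin{aligned}
\e[1,n-1]_M&<0,\quad [n-1,n]_M>0&&\text{ if }\langle M\rangle\in\ipre(C),\\
\e[1,n-1]_M&>0,\quad [n-1,n]_M\ge0&&\text{ if }\langle M\rangle\in\Phi(D).
\end{aligned}
\end{equation}

\subsection{Injectivity}\label{sub:inj}
We show that $Z$ is injective on the union of the cells of each family. For the first family, this is \eqref{eq:red1} and the hypothesis on $\CC$.

For the second, suppose that $Y=Z\cdot\Phi_p(W)=Z\cdot\Phi_q(W')$, where $W$ and $W'$ lie in cells of $\DD$. By \eqref{eq:signs}, the vectors $Z_1,Z_{n-1}$ are independent modulo $Y$. Their linear combination $u_p-u_q$ lies in $Y$, so $p=q$. Now \eqref{eq:red2} gives $Z^p\cdot W=Z^p\cdot W'$, and $W=W'$ by the hypothesis on $\DD$.

\subsection{Disjointness}
By \S\ref{sub:inj}, we only have to compare $Z\cdot\ipre(C)$ with $Z\cdot\Phi(D)$. Changing the basis $ZM$ of $Y=\langle ZM\rangle$ by $g\in\GL_k$ multiplies $\e[1,n-1]_M\,[n-1,n]_M$ by $(\det g)^2$. So the sign of this product depends only on $Y$. By \eqref{eq:signs}, it is negative on $Z\cdot\ipre(C)$ and nonnegative on $Z\cdot\Phi(D)$. Thus all the images are disjoint, and in particular the cells are distinct.

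\subsection{Surjectivity}

\begin{lemma}\label{lem:exchange}
Let $V\in\Gr^{>0}_{k,n}$ and $Y=Z\cdot V$. Then one of the following holds:
\begin{enumerate}
\item $Y\in Z\cdot\Phi_q(\Gr^{\ge0}_{k-1,n-1})$ for some $q\in\BR^2_{>0}$;
\item $n>k+2$ and $Y\in Z\cdot\ipre(\Gr^{\ge0}_{k,n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By column operations, write $V=\langle M\rangle$ with $M=M(B,w,1)\in\Mat^{>0}_{n,k}$. All maximal minors of $B$ are positive by \eqref{eq:minors}. Put
\[
\alpha=\e[n,1]_M,\qquad \beta=[n-1,n]_M,\qquad t=\e[1,n-1]_M .
\]
Then $p=(\alpha,\beta)\in\BR^2_{>0}$ by \eqref{eq:alpha} and \eqref{eq:beta}. An alternating form $\omega$ on a plane satisfies Cramer's identity $\omega(y,z)x+\omega(z,x)y+\omega(x,y)z=0$. Apply it to $\det(ZM,\cdot,\cdot)$ on $\BR^{k+2}/Y$ and to $(x,y,z)=(Z_{n-1},Z_n,Z_1)$. After multiplying by $\e$, we obtain
\[
Z(c_p+te_n)=\alpha Z_{n-1}+tZ_n+\e\beta Z_1\in Y .
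\]

If $t>0$, then $Z$ maps $\langle M(B,c_p,t)\rangle=\Phi_{p/t}(\langle B\rangle)$ into $Y$, hence onto $Y$ by (F3). This is (1).

If $t\le0$, then the second sum in \eqref{eq:t} is not empty, so $n>k+2$. Let $M'=M(B,c_p-tw,0)$. Its last column is $(c_p+te_n)-t(w+e_n)$, so $Z$ maps every column of $M'$ into $Y$. Its last row is zero. For $I\subset[n-1]$, linearity in the last column and \eqref{eq:minors} give
\[
\Delta_I(M')=\alpha\,\Delta_{I\setminus\{n-1\}}(B)+\beta\,\Delta_{I\setminus\{1\}}(B)+|t|\,\Delta_I(M)\ge0,
\]
with strict inequality when $1\in I$. Thus $\langle M'\rangle\in\ipre(\Gr^{\ge0}_{k,n-1})$, and its image is $Y$ by (F3). This is (2).
\end{proof}

Let $T\subset\CA_{n,k,2}(Z)$ be the union of the images of our cells. It is open by \S\ref{sub:inj} and Lemma~\ref{lem:open}. By \eqref{eq:red2} and surjectivity for $\DD$ with initial data $Z^q$, the closure $\overline T$ contains every point of type (1). By \eqref{eq:red1} and surjectivity for $\CC$ with initial data $Z'$, it contains every point of type (2). So $\overline T\supset Z\cdot\Gr^{>0}_{k,n}$, and $T$ is dense in $\CA_{n,k,2}(Z)$ by (F2). This proves Proposition~\ref{prop:main} and Theorem~\ref{thm:main}.\qed

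\section{An explicit collection of cells}\label{sec:explicit}
For $1<a_1<\dots<a_k\le n-1$, let $\CP_{k,n}(a_1,\dots,a_k)$ be the set of subspaces
\[
\big\langle\,(-1)^{j-1}\beta_je_1+\alpha_je_{a_j}+e_{a_j+1}\ :\ 1\le j\le k\,\big\rangle\subset\BR^n,
\qquad \alpha_j,\beta_j>0 .
\]

\begin{theorem}[Bao--He]\label{thm:explicit}
For $k\ge0$ and $n\ge k+2$, the $\binom{n-2}{k}$ sets $\CP_{k,n}(a_1,\dots,a_k)$ are distinct cells which triangulate $\CA_{n,k,2}$.
\end{theorem}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, the definitions give
\[
\CP_{k,n}(a_1,\dots,a_k)=
\begin{cases}
\ipre\big(\CP_{k,n-1}(a_1,\dots,a_k)\big)&\text{if }a_k<n-1,\\
\Phi\big(\CP_{k-1,n-1}(a_1,\dots,a_{k-1})\big)&\text{if }a_k=n-1.
\end{cases}
\]
The first case does not occur when $n=k+2$. Apply Proposition~\ref{prop:main} and induction on $n$.
\end{proof}

\begin{remark}
These are the cells of \cite[Theorem~B]{BH}. There the points of a cell are written in Marsh--Rietsch form as $g_1\cdots g_k\langle e_1,\dots,e_k\rangle$, where
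\[
g_j=y_{a_j}(q_j)\,\dot s_{a_j-1}\cdots\dot s_{j+1}\,y_j(r_j),\qquad q_j,r_j>0,
\]
and $\dot s_i$ is the rotation $e_i\mapsto e_{i+1}\mapsto-e_i$. Put $f_0=e_1$ and $f_j=e_{a_j}+q_je_{a_j+1}$. Then $g_je_j=e_j+r_jf_j$ and $g_je_{j+1}=f_j$, while $g_j$ fixes $e_i$ for $i<j$ and for $i>a_j$. Hence $g_1\cdots g_ke_j=f_{j-1}+r_jf_j$. These $k$ vectors have the same span as the vectors $(-1)^{j-1}e_1+r_1\cdots r_jf_j$. Up to scaling, the latter are ours, under the bijective substitution $\alpha_j=1/q_j$, $\beta_j=1/(r_1\cdots r_jq_j)$.
\end{remark}

\end{document}
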